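\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,array}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\CC{\mathbb C}
\def\e{\mathbf e}
\def\A{\mathcal A}
\def\SB{\mathrm{SB}}

\begin{document}
\title{Sharp exponential convergence of weighted Birkhoff averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast weighted Birkhoff averages of analytic observables can converge along almost every rotation of a torus. On $\T^d$, weights computed from $N$ observations by a convex program, with no knowledge of the rotation, give the error $\exp(-(c+o(1))N^{1/d})$ with an explicit $c$. No method that is independent of the rotation has a better exponent or a better constant. Weights fixed in advance cannot pass the exponent $1/(d+1)$, and we characterize their attainable rates by series criteria of Khintchine type. On $\T^\infty$ the optimal error is $\exp(-(c+o(1))(\log N)^{1+\eta})$, where $\eta$ describes the spatial structure and $c$ is again explicit, and Laskar's weighting function attains it.
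\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Birkhoff's ergodic theorem identifies the limit of the time averages of an observable, but it comes with no speed of convergence, and in general none is available \cite{Kre}. Even for a Diophantine rotation $\theta\mapsto\theta+\rho$ of $\T^d=\R^d/\Z^d$ and a nonconstant analytic observable $f$, the error after $N$ steps decays no faster than $1/N$.

For rotations one can do much better by using the weighted average
\begin{equation}\label{WB}
\frac1{A_N}\sum_{n=0}^{N-1}w\Big(\frac nN\Big)f(\theta+n\rho),\qquad A_N=\sum_{n=0}^{N-1}w\Big(\frac nN\Big).
\end{equation}
The usual choice is $w_{p,q}(t)=C_{p,q}\exp(-t^{-p}(1-t)^{-q})$ on $(0,1)$, where $p,q>0$ and the integral is normalized to one. The function $w_{1,1}$ goes back to Laskar \cite{Las}. Das and Yorke \cite{DY} proved that the error decays faster than every power of $N$ for smooth $f$ and Diophantine $\rho$. Tong and Li \cite{TL1} obtained the first exponential estimate: if $f$ is analytic and $\rho$ has Diophantine exponent $\tau$, the error is $O(\exp(-cN^\xi))$. Their proof gives some $\xi<1/(\tau+12)$.

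This was sharpened in \cite{TL3}, where Laskar's function is shown to give
\begin{equation}\label{known}
O\big(\exp(-c(N/\log^\zeta N)^{1/(d+2)})\big),\qquad\zeta>1,
\end{equation}
for almost every $\rho$. Other weighting functions are treated in \cite{TL3,TL4}. The paper \cite{TL5} studies optimality in terms of the regularity of $f$; it pairs upper bounds for Gevrey weighting functions with lower bounds coming from near-resonances. For analytic observables on $\T^\infty$, upper bounds of the form $\exp(-(\log N)^\zeta)$ appear in \cite{TL2,TL4}. Beyond weights of the form \eqref{WB}, Colzani, Gariboldi and Monguzzi \cite{CGM} obtain polynomial rates for general arrays, and Ruth and Bindel \cite{RB} learn the weights from the orbit by least squares and estimate the residual of that problem.

These results lead to three questions.
\begin{itemize}
\item[(\textbf{Q1})] \textit{Exactly which rates can be reached by \eqref{WB}, or by any weights fixed in advance?}
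\item[(\textbf{Q2})] \textit{What is the smallest error that can be extracted from $N$ observations by any means, and does a weighted average attain it?}
\item[(\textbf{Q3})] \textit{What is the optimal rate in the almost periodic case?}
\end{itemize}

We answer all three for almost every rotation, in discrete time. Put
\begin{equation}\label{series}
\Sigma_{s,\nu}(\varphi):=\sum_{N}\frac1N\Big(\frac{\varphi(N)^s}{N}\Big)^{\nu}.
\end{equation}
The following table says when the error $O(e^{-c\varphi(N)})$ is attainable for analytic observables and almost every $\rho\in\T^d$. Each condition is necessary and sufficient.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Weights & Condition & Example of $\varphi(N)$\\ \hline
Laskar's function & $\Sigma_{d+2,1}<\infty$ & $(N/\log^\zeta N)^{1/(d+2)}$, $\zeta>1$\\
best function in \eqref{WB} & $\Sigma_{d+1,1/2}<\infty$ & $(N/\log^\zeta N)^{1/(d+1)}$, $\zeta>2$\\
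best fixed in advance & $\Sigma_{d+1,1}<\infty$ & $(N/\log^\zeta N)^{1/(d+1)}$, $\zeta>1$\\
self-tuned, nonnegative & $\Sigma_{d,1}<\infty$ & $(N/\log^\zeta N)^{1/d}$, $\zeta>1$\\
self-tuned, any sign & $\varphi=O(N^{1/d})$ & $N^{1/d}$
\end{tabular}
\end{center}
The first row shows that \eqref{known} fails for $\zeta=1$. The second shows that no refinement of \eqref{WB} can reach $\exp(-cN^{1/(d+1)})$. The last two rows pass this barrier with weights that depend only on the observed values of $f$. Our main result, Theorem \ref{main}, gives the last row together with its optimal constant.

Section \ref{sec2} deals with prescribed weights and answers (\textbf{Q1}) and (\textbf{Q3}). Section \ref{sec3} introduces the self-tuned weights and answers (\textbf{Q2}). Both sections also contain results for individual rotations; in particular, the exponent $\xi$ of \cite{TL1} is raised to $1/(\tau+1)$ for prescribed weights and to $1/\tau$ for self-tuned ones. The proofs are in Section \ref{sec4}, and the auxiliary lemmas are in Section \ref{sec5}.

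\section{Convergence with prescribed weights}\label{sec2}
\subsection{Finite-dimensional case $\T^d$}
Write $\e(x)=e^{2\pi ix}$, $\|x\|=\operatorname{dist}(x,\Z)$ and $|k|=|k_1|+\dots+|k_d|$. The measure of a set $S$ is $|S|$. The letters $c,C$ denote positive constants that may change from line to line. For $f:\T^d\to\CC$ and $\sigma>0$ let
\[
\|f\|_\sigma:=\sum_{k\in\Z^d}|\hat f_k|e^{\sigma|k|}.
\]
Thus $f$ is analytic exactly when some $\|f\|_\sigma$ is finite, and $\hat f_0$ is its space average.

\begin{definition}[Nonresonance]
A vector $\rho\in\T^d$ is nonresonant if $\|k\cdot\rho\|>0$ for all $k\ne0$. In this case put
\[
\Psi_\rho(K):=\max_{0<|k|\le K}\|k\cdot\rho\|^{-1},\qquad K\ge1 .
\]
It is Diophantine with exponent $\tau$ if $\Psi_\rho(K)=O(K^\tau)$.
\end{definition}

\begin{definition}[Methods and weights]
A method of length $N$ is any map $\A:\CC^N\to\CC$. Its error at $\rho$ is
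\[
E_\sigma(\A,\rho):=\sup_{\|f\|_\sigma\le1}\ \sup_{\theta}\ \big|\A\big((f(\theta+n\rho))_{0\le n<N}\big)-\hat f_0\big|.
\]
A weight vector of length $N$ is a vector $a=(a_0,\dots,a_{N-1})\in\R^N$ with $\sum a_n=1$. We identify it with the method $y\mapsto\sum a_ny_n$, and call $\hat a(x)=\sum a_n\e(nx)$ its symbol.
\end{definition}

Expanding $f$ in its Fourier series gives
\begin{equation}\label{error}
E_\sigma(a,\rho)=\sup_{k\ne0}e^{-\sigma|k|}\,|\hat a(k\cdot\rho)|.
\end{equation}

\begin{definition}[Rates]
A rate is a nondecreasing function $\varphi$, defined for large integers $N$, with $\varphi(N)/\log N\to\infty$. Let $\A_N$ be a method of length $N$ for each large $N$. The sequence $(\A_N)$ \emph{has rate $\varphi$ at $\rho$} if for every $\sigma>0$ there is $c>0$ with $E_\sigma(\A_N,\rho)=O(e^{-c\varphi(N)})$. It \emph{misses $\varphi$ at $\rho$} if this estimate is false for all $\sigma,c>0$.
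\end{definition}

\begin{remark}\label{single}
For a weight vector $a$, the uniform error on the observable $\sum_ke^{-\sigma|k|}\e(k\cdot\theta)$ is at least $E_\sigma(a,\rho)$, since the supremum of a function dominates its Fourier coefficients. So all our lower bounds for weight vectors hold for one analytic observable, independent of $N$ and $\rho$.
\end{remark}

\begin{definition}[Weighting function]
A weighting function is a real $w\in C^2(\R)$ that vanishes outside $[0,1]$ and has integral one. For large $N$ it defines the weight vector $w^N=(w(n/N)/A_N)_{0\le n<N}$, and the rates of $w$ are those of $(w^N)$. With $\hat w(\xi)=\int w(t)\e(\xi t)\,dt$, its bandwidth is
\[
X_w(K):=\max\{\xi\ge0:(1+\xi)^2|\hat w(\xi)|\ge e^{-K}\},\qquad K\ge1 .
\]
\end{definition}

The maximum exists because $\hat w(0)=1$ and $\xi^2\hat w(\xi)\to0$. Our first theorem says, roughly, that \eqref{WB} needs $X_w(K)\Psi_\rho(K)$ steps to settle at the accuracy $e^{-cK}$.

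\begin{theorem}\label{window}
Let $w$ be a weighting function. There are $K_0$ and $C$, depending only on $w$, such that for all nonresonant $\rho$, all $\sigma>0$ and all $K\ge K_0$:
\begin{itemize}
\item[(i)] $E_\sigma(w^N,\rho)\le C(e^{-K}+e^{-\sigma K})$ for every $N\ge X_w(K)\Psi_\rho(K)$;
\item[(ii)] $E_\sigma(w^N,\rho)\ge N^{-2}e^{-(1+\sigma)K}$ for some $N\ge\frac12X_w(K)\Psi_\rho(K)$.
\end{itemize}
Moreover,
\begin{equation}\label{uncert}
\sum_{j\ge1}\frac{2^j}{X_w(2^j)}<\infty .
\end{equation}
Conversely, if $\ell_j>0$ and $\sum\ell_j<\infty$, then some $C^\infty$ weighting function, positive on $(0,1)$, satisfies $X_w(2^j)=O(2^j/\ell_j)$.
\end{theorem}

\begin{theorem}[Zero--one law for weighting functions]\label{law1}
Let $\varphi$ be a rate.
\begin{itemize}
\item[(i)] If $\Sigma_{d+1,1/2}(\varphi)<\infty$, then some $C^\infty$ weighting function, positive on $(0,1)$, has rate $\varphi$ at almost every $\rho$. Otherwise each weighting function misses $\varphi$ at almost every $\rho$.
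\item[(ii)] Let $\beta=1+1/\min\{p,q\}$. If $\Sigma_{d+\beta,1}(\varphi)<\infty$, then $w_{p,q}$ has rate $\varphi$ at almost every $\rho$. Otherwise it misses $\varphi$ at almost every $\rho$.
\end{itemize}
\end{theorem}

Allowing the profile of the weights to change with $N$ saves a logarithm, but does not change the exponent.

\begin{theorem}[Zero--one law for prescribed weights]\label{law2}
Let $\varphi$ be a rate. If $\Sigma_{d+1,1}(\varphi)<\infty$, then some sequence of nonnegative weight vectors has rate $\varphi$ at almost every $\rho$. Otherwise each sequence of weight vectors, of any signs and sizes, misses $\varphi$ at almost every $\rho$.
\end{theorem}

\begin{corollary}[Diophantine rotations]\label{dio}
There is a $C^\infty$ weighting function $w_*$, and for each $\tau$ a sequence $(a^N)$ of nonnegative weight vectors, such that at every Diophantine $\rho$ with exponent $\tau$:
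\begin{itemize}
\item[(i)] $w_*$ has rate $(N/\log^\zeta N)^{1/(\tau+1)}$ for every $\zeta>1$;
\item[(ii)] $(a^N)$ has rate $N^{1/(\tau+1)}$.
\end{itemize}
If $\limsup_{K\to\infty}K^{-\tau}\Psi_\rho(K)>0$, then every weighting function misses $N^{1/(\tau+1)}$ at $\rho$.
\end{corollary}

\subsection{Infinite-dimensional case $\T^\infty$}
We use the spatial structure of \cite{TL1}, with any real $\eta>0$. Give $\T^\infty=\T^{\N}$, where $\N=\{0,1,\dots\}$, its Haar measure. For finitely supported $k\in\Z^\N$ put
\[
|k|_\eta=\sum_j\langle j\rangle^\eta|k_j|,\qquad\langle j\rangle=\max\{1,j\}.
\]
Define $\|f\|_\sigma$, $\Psi_\rho$ and $E_\sigma$ as before, with $|k|_\eta$ in place of $|k|$. Then \eqref{error} remains valid. Set
\[
\omega_\eta:=2\,\Gamma\Big(1+\frac1\eta\Big)\sum_{m\ge1\ \mathrm{odd}}m^{-1-1/\eta},\qquad
c_\eta:=\frac{\eta^\eta}{(1+\eta)^{1+\eta}\,\omega_\eta^{\eta}} .
\]

\begin{theorem}\label{infinite}
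For almost every $\rho\in\T^\infty$ and every $\sigma>0$, both $E_\sigma(w_{1,1}^N,\rho)$ and the infimum of $E_\sigma(a,\rho)$ over all weight vectors $a$ of length $N$ equal
\[
\exp\big(-(\sigma c_\eta+o(1))(\log N)^{1+\eta}\big),\qquad N\to\infty .
\]
\end{theorem}

\begin{remark}
In contrast with $\T^d$, Laskar's function is therefore optimal on $\T^\infty$, even against signed weights chosen with knowledge of $\rho$. In particular, analyticity alone gives no estimate $O(\exp(-N^\xi))$ with $\xi>0$, whatever the weight vectors.
\end{remark}

\section{Convergence with self-tuned weights}\label{sec3}
A good weighted average hardly changes when it is slid along the orbit. We select the weights by this property.

\begin{definition}[Self-tuned Birkhoff average]\label{self}
Let $B\ge1$, $y\in\CC^N$ and $M=\lceil N/2\rceil$. For a weight vector $a$ of length $M$ put
\[
a[y]_j:=\sum_{n=0}^{M-1}a_ny_{n+j},\qquad 0\le j<M .
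\]
Among those with $\sum|a_n|\le B$, choose any $a$ that minimizes $\max_j|a[y]_j-a[y]_0|$, and set $\SB_N^B(y):=a[y]_0$.
\end{definition}

For $y_n=f(\theta+n\rho)$ this is a weighted Birkhoff average. Its weights solve a convex program, which is linear when $f$ is real, and they use no knowledge of $\rho$, $d$ or $\sigma$. When $B=1$ they are nonnegative. The definition is a uniform-norm relative of the least-squares filter of \cite{RB}, modelled on the adaptive filters of Juditsky and Nemirovski \cite{JN}.

\subsection{Nonnegative weights}
\begin{theorem}\label{positive}
Let $\rho\in\T^d$ be nonresonant and $K\ge1$.
\begin{itemize}
\item[(i)] If $N\ge6\cdot3^d\,\Psi_\rho(K)$, then some nonnegative weight vector $b$ of length $N$ satisfies $\hat b(k\cdot\rho)=0$ for $0<|k|\le K$.
\item[(ii)] If $N\ge12\cdot3^d\,\Psi_\rho(K)$, then for every $f$ with an absolutely convergent Fourier series and every $\theta$,
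\[
\big|\SB_N^1\big((f(\theta+n\rho))_{0\le n<N}\big)-\hat f_0\big|\le3\sum_{|k|>K}|\hat f_k| .
\]
\item[(iii)] If $N\le\Psi_\rho(K)/3$, then there is $k$ with $0<|k|\le K$ such that $|\hat a(k\cdot\rho)|\ge1/2$ for every nonnegative weight vector $a$ of length $N$.
\end{itemize}
\end{theorem}

\begin{remark}
The general theorem of \cite{TL1} assumes a balance, called (H3) there, between nonresonance and regularity. Part (ii) needs no such assumption. By (iii), the time it takes to remove the modes $0<|k|\le K$ is optimal for nonnegative weights up to a factor depending only on $d$, for every $\rho$ and $K$.
\end{remark}

\begin{corollary}[Zero--one law for nonnegative weights]\label{law3}
The sequence $(\SB_N^1)$ has rate $N^{1/\tau}$ at every Diophantine $\rho$ with exponent $\tau$. If a rate $\varphi$ satisfies $\Sigma_{d,1}(\varphi)<\infty$, then $(\SB^1_N)$ has rate $\varphi$ at almost every $\rho$. Otherwise, at almost every $\rho$, all sequences of methods that return convex combinations of the data miss $\varphi$, including those that depend on $\rho$.
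\end{corollary}

\subsection{Weights of arbitrary sign}
Negative weights remove the last logarithm. Put
\[
\kappa_d:=\tfrac12(d!)^{1/d},\qquad B_N:=\exp\big(\exp\sqrt{\log N}\,\big).
\]

\begin{theorem}[Optimal convergence in the quasiperiodic case]\label{main}
Let $d\ge1$.
\begin{itemize}
\item[(i)] For almost every $\rho\in\T^d$ and every $\sigma>0$,
\[
E_\sigma(\SB_N^{B_N},\rho)\le\exp\big(-\sigma\kappa_d(N/2)^{1/d}+N^{o(1)}\big).
\]
\item[(ii)] For every sequence $(\A_N)$ of methods and every $\sigma>0$, almost every $\rho$ satisfies
\[
\limsup_{N\to\infty}\ (N/2)^{-1/d}\log E_\sigma(\A_N,\rho)\ge-\sigma\kappa_d .
\]
\item[(iii)] For almost every $\rho$ and every $\sigma>0$, the infima of $E_\sigma(\cdot,\rho)$ over all methods of length $N$ and over all weight vectors of length $N$ both equal
\[
\exp\big(-\sigma\kappa_dN^{1/d}+O(\log^{d+3}N)\big).
\]
\end{itemize}
\end{theorem}

Thus the self-tuned average has the best exponent and the best constant among all methods, linear or not, that do not know $\rho$. Knowing $\rho$ is worth asymptotically a factor $2$ in the length of the orbit. One might hope that the exponent $1/d$ persists for every Diophantine vector, but this is false.

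\begin{theorem}\label{exception}
Let $d\ge2$ and $\varepsilon>0$. There is a Diophantine $\rho\in\T^d$ such that, for each $\sigma>0$ and infinitely many $N$, every weight vector $a$ of length $N$ has $E_\sigma(a,\rho)\ge\exp(-N^\varepsilon)$.
\end{theorem}

We close with three comments.
\begin{itemize}
\item[(1)] The exponent $1/d$ is also the optimal one for quadrature of analytic periodic functions with freely chosen nodes \cite{DLPW}. So a typical orbit of an unknown rotation loses nothing in the exponent.
\item[(2)] By Lemma \ref{oracle}, errors of size $\delta$ in the data add at most $3B^2\delta$ to our bounds. Hence $\SB_N^1$ is stable, whereas $\SB_N^{B_N}$ needs extra precision.
\item[(3)] We do not determine the optimal error of signed weights at each $\rho$ of the exceptional null set in Theorem \ref{main}. There Theorem \ref{positive} still gives an upper bound for nonresonant $\rho$.
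\end{itemize}

\section{Proof of results}\label{sec4}
Given a rate $\varphi$, we write $N_j:=\min\{N:\varphi(N)\ge2^j\}$ for $j\ge1$. For large $N$ we have $\varphi(N)^{s\nu}\asymp\sum_{j:N_j\le N}2^{js\nu}$. Exchanging the order of summation in \eqref{series} gives
\begin{equation}\label{dyadic}
\Sigma_{s,\nu}(\varphi)<\infty\iff\sum_j(2^{js}/N_j)^\nu<\infty .
\end{equation}
The right-hand condition is unchanged if $N_j$ is replaced by $N_{j+r}$ for a fixed $r\in\N$. To prove that a sequence has rate $\varphi$, it suffices to bound its error by $Ce^{-c2^j}$ for $N_j\le N<N_{j+1}$ and large $j$, since $\varphi(N)<2^{j+1}$ in that range.

\subsection{Proof of Theorem \ref{window}}
Write $X=X_w$. There are four steps.

\smallskip\noindent\textbf{Step 1: the constraint on the bandwidth.}
The function $\hat w$ is entire, nonzero, and bounded in the upper half-plane. Hence $\int_\R|\log|\hat w(\xi)||(1+\xi^2)^{-1}d\xi<\infty$, see \cite[Chapter III]{Koo}. If $\xi>X(2^j)$, then $|\hat w(\xi)|\le e^{-2^j}$. Therefore
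\[
\sum_{j:\,X(2^j)<\xi}2^j\le2\big|\log|\hat w(\xi)|\big| .
\]
Integration against $(1+\xi)^{-2}d\xi$ over $(0,\infty)$ gives $\sum2^j/(1+X(2^j))<\infty$. This proves \eqref{uncert}. Since $X$ is nondecreasing, it also shows that
\begin{equation}\label{superlinear}
X(K)/K\to\infty .
\end{equation}

\noindent\textbf{Step 2: the converse.}
We use the classical infinite convolution, as in \cite{Ing}. Normalize $\sum_{j\ge1}\ell_j=1$. Take independent random variables, $2^j$ of them uniform on $[0,2^{-j}\ell_j]$ for each $j\ge1$, and let $w$ be the density of their sum. Then
\[
|\hat w(\xi)|\le\prod_{j\ge1}\min\Big\{1,\frac{2^j}{\pi\ell_j|\xi|}\Big\}^{2^j},
\]
so $w\in C^\infty(\R)$. It is log-concave with support $[0,1]$, hence positive on $(0,1)$. For large $j$ and $\xi\ge2^j/\ell_j$, the first and the $j$th factors give $(1+\xi)^2|\hat w(\xi)|\le C\pi^{-2^j}<e^{-2^j}$. Thus $X(2^j)\le2^j/\ell_j$.

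\smallskip\noindent\textbf{Step 3: the upper bound.}
Return to a general $w$. Poisson summation gives
\begin{equation}\label{poisson}
\widehat{w^N}(x)=\frac N{A_N}\sum_{m\in\Z}\hat w(N(x-m)),\qquad\frac{N}{A_N}\to1 .
\end{equation}
For $|\xi|\ge X(K)$ we have $|\hat w(\xi)|\le e^{-K}(1+|\xi|)^{-2}$. So, for large $K$,
\begin{equation}\label{stop}
|\widehat{w^N}(x)|\le Ce^{-K}\qquad\text{whenever }N\|x\|\ge X(K).
\end{equation}
In \eqref{error} we use \eqref{stop} for $|k|\le K$ and the bound $|\widehat{w^N}|\le C$ for $|k|>K$. This proves (i).

\smallskip\noindent\textbf{Step 4: the lower bound.}
The terms of \eqref{poisson} could cancel, so we look for a frequency where one of them dominates. Put $R=X(K)$ and $H=\sup(1+|\xi|)^2|\hat w(\xi)|$. By \eqref{superlinear} we may assume that $R\ge4K$ and $e^K>H$. Let
\[
u(\xi)=\min\{\max\{|\xi|-R/2,0\},2K\},
\]
and let $\xi_0\ge0$ maximize the even function $(1+|\xi|)^2e^{u(\xi)}|\hat w(\xi)|$. This function is at least $e^K$ at $R$ and at most $H$ on $[0,R/2]$. Hence $\xi_0>R/2$. Put $\mu=|\hat w(\xi_0)|$. Since $u\le2K$, with equality for $|\xi|\ge R$, we get
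\begin{equation}\label{peak}
(1+\xi_0)^2\mu\ge e^{-K},\qquad|\hat w(\xi)|\le\frac{(1+\xi_0)^2\mu}{\xi^2}\quad\text{for }|\xi|\ge2\xi_0 .
\end{equation}
Maximality also gives, for real $t$ and $K\ge2$,
\[
\log\frac{|\hat w(\xi_0+t)|}{\mu}\le2\log(1+|t|)+\min\{|t|,2K\}\le\big(3+(2K)^{1/3}\big)|t|^{2/3}\le|8\sqrt K\,t|^{2/3}.
\]
By Lemma \ref{bernstein}, $|\hat w(\xi_0+t)|\ge\mu/2$ for $|t|\le c/\sqrt K$.

Choose $0<|k|\le K$ with $x:=\|k\cdot\rho\|=1/\Psi_\rho(K)$. Dirichlet's theorem, applied to $\rho_1$, gives $x\le1/K$. Take $N=\lceil\xi_0/x\rceil$. Then
\[
N\ge\tfrac12X(K)\Psi_\rho(K),\qquad N\ge K\xi_0\ge\tfrac12K(1+\xi_0),\qquad|Nx-\xi_0|\le1/K .
\]
For large $K$, the term $m=0$ of the sum in \eqref{poisson} thus has modulus at least $\mu/2$. For $m\ne0$ we have $|N(x-m)|\ge N|m|/2\ge2\xi_0$, so by \eqref{peak} the other terms add up to at most $CK^{-2}\mu\le\mu/4$. Hence
\[
|\widehat{w^N}(k\cdot\rho)|=|\widehat{w^N}(x)|\ge\frac\mu8\ge\frac{e^{-K}}{8(1+\xi_0)^2}\ge N^{-2}e^{-K}.
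\]
Now (ii) follows from \eqref{error}.\qed

\subsection{Proof of Theorem \ref{law1}}
\noindent\textbf{Step 1: a criterion for a given $w$.}
Suppose that
\begin{equation}\label{conv}
\sum_j2^{jd}X_w(2^j)/N_j<\infty .
\end{equation}
By Lemma \ref{targets}, almost every $\rho$ satisfies $X_w(2^j)\Psi_\rho(2^j)\le N_j$ for large $j$. By Theorem \ref{window}(i), $w$ has rate $\varphi$ at these $\rho$.

Suppose instead that
\begin{equation}\label{div}
\sum_j2^{jd}X_w(2^j)/N_{j+r}=\infty\qquad\text{for every }r\in\N .
\end{equation}
By the same lemma, for almost every $\rho$ and every $r$, there are infinitely many $j$ with $X_w(2^j)\Psi_\rho(2^j)\ge2N_{j+r}$. For each large such $j$, Theorem \ref{window}(ii) gives an $N\ge N_{j+r}$ with
\[
E_\sigma(w^N,\rho)\ge N^{-2}\exp\big(-(1+\sigma)2^{-r}\varphi(N)\big).
\]
Since $r$ is arbitrary and $\log N=o(\varphi(N))$, the function $w$ misses $\varphi$ at $\rho$.

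\smallskip\noindent\textbf{Step 2: proof of (i).}
If $\Sigma_{d+1,1/2}(\varphi)<\infty$, then $\ell_j=(2^{j(d+1)}/N_j)^{1/2}$ is summable by \eqref{dyadic}. For the corresponding weighting function of Theorem \ref{window}, the terms of \eqref{conv} are $O(\ell_j)$. If $\Sigma_{d+1,1/2}(\varphi)=\infty$, then \eqref{div} holds for every $w$, by \eqref{uncert} and the Cauchy--Schwarz inequality
\[
\bigg(\sum_j\Big(\frac{2^{j(d+1)}}{N_{j+r}}\Big)^{1/2}\bigg)^2\le\sum_j\frac{2^{jd}X_w(2^j)}{N_{j+r}}\cdot\sum_j\frac{2^j}{X_w(2^j)} .
\]

\noindent\textbf{Step 3: proof of (ii).}
By Step 1 and \eqref{dyadic}, it suffices to show that $w=w_{p,q}$ satisfies
\begin{equation}\label{laskar}
X_w(K)\asymp K^\beta .
\end{equation}
By \cite[Lemma 4.1]{TL3}, $\|w^{(m)}\|_{L^1}\le C^mm^{\beta m}$ for $m\ge1$. Integrating by parts $\lfloor c|\xi|^{1/\beta}\rfloor$ times gives $|\hat w(\xi)|\le C\exp(-c|\xi|^{1/\beta})$. Hence $X_w(K)\le CK^\beta$.

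For the reverse bound we may assume $p\le q$, by symmetry. Write $X=X_w(K)$ and $g(t)=\int_{-X}^X\hat w(\xi)\e(-\xi t)\,d\xi$. Then $|w-g|\le2e^{-K}$ and $|g^{(m)}|\le\|\hat w\|_{L^1}(2\pi X)^m$. Take $m=\lfloor K/3\rfloor$ and $t_0=m/(64\pi eX)$. Since $w=0$ on $[-t_0,0]$, Lemma \ref{remez} on $[-t_0,t_0]$ gives
\[
w(t_0)\le2(1+8^m)e^{-K}+C2^{-m}\le C2^{-m}.
\]
On the other hand, $t_0\to0$ by \eqref{superlinear}, so $w(t_0)\ge c\exp(-2^qt_0^{-p})$. Thus $t_0^{-p}\ge cK$ for large $K$, that is, $X\ge cK^{1+1/p}$.\qed

\subsection{Proof of Theorem \ref{law2}}
For integers $1\le m\le N$ put $L=\lfloor N/m\rfloor$. Let $a$ be the nonnegative weight vector of length $N$ with symbol $(L^{-1}\sum_{0\le n<L}\e(nx))^m$. Then $|\hat a(x)|\le(2L\|x\|)^{-m}\le(m/(N\|x\|))^m$. By \eqref{error},
\begin{equation}\label{spline}
E_\sigma(a,\rho)\le e^{-m}+e^{-\sigma K}\qquad\text{whenever }N\ge3m\Psi_\rho(K).
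\end{equation}
If $\Sigma_{d+1,1}(\varphi)<\infty$, use $m=K=2^j$ for $N_j\le N<N_{j+1}$ and large $j$. By \eqref{dyadic} and Lemma \ref{targets}, almost every $\rho$ satisfies $3\cdot2^j\Psi_\rho(2^j)\le N_j$ for large $j$. This proves the first assertion.

Now let $\Sigma_{d+1,1}(\varphi)=\infty$, and let $(a^N)$ be any sequence of weight vectors. Fix $r\in\N$. For large $j$ put
\[
m=2^j,\qquad N=N_{j+r},\qquad g=\widehat{a^N},\qquad M=\max|g|\ge1 .
\]
Bernstein's inequality gives $|g^{(m)}|\le M(2\pi N)^m$. Let $I_j$ be an arc of length $\min\{2^{-jd},m/(32\pi eN)\}$ containing a point where $|g|=M$, and let
\[
S_j=\{x\in I_j:|g(x)|>8^{-m}/3\}.
\]
Then $|S_j|\ge|I_j|/2$. Indeed, otherwise Lemma \ref{remez}, applied to $I_j\setminus S_j$, would give $M\le1/3+M/2$, contrary to $M\ge1$.

By \eqref{dyadic}, $\sum2^{jd}|I_j|=\infty$. So by Lemma \ref{targets}, for almost every $\rho$ there are infinitely many $j$ with $k\cdot\rho\in S_j$ for some $0<|k|\le2^j$. For these $j$,
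\[
E_\sigma(a^N,\rho)\ge\tfrac13e^{-\sigma m}8^{-m}\ge\tfrac13\exp\big(-(\sigma+3)2^{-r}\varphi(N)\big).
\]
As $r$ is arbitrary, $(a^N)$ misses $\varphi$ at almost every $\rho$.\qed

\subsection{Proof of Corollary \ref{dio}}
Let $w_*$ be given by Theorem \ref{window} with $\ell_j=1/(j\log^2(j+1))$. Then $X_{w_*}(K)=O(K\log^\zeta K)$ for each $\zeta>1$. Theorem \ref{window}(i) with $K=c(N/\log^\zeta N)^{1/(\tau+1)}$ and $c$ small gives (i). For (ii), use \eqref{spline} with $m=\lfloor N^{1/(\tau+1)}\rfloor$ and $K=cm$. Only $c$ depends on $\rho$; the weights do not.

Finally, let $K\to\infty$ along a sequence with $\Psi_\rho(K)\ge cK^\tau$. By \eqref{superlinear}, the integers $N$ of Theorem \ref{window}(ii) satisfy $K=o(N^{1/(\tau+1)})$. This gives the last assertion.\qed

\subsection{Proof of Theorem \ref{infinite}}
\noindent\textbf{Step 1: counting modes.}
Let $V(K)=\#\{k:|k|_\eta\le K\}$. As $t\downarrow0$, comparison with an integral gives
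\[
\log\sum_ke^{-t|k|_\eta}=\sum_{j}\log\coth\frac{t\langle j\rangle^\eta}2\sim t^{-1/\eta}\int_0^\infty\log\coth\frac{u^\eta}2\,du=\omega_\eta t^{-1/\eta}.
\]
The last equality follows from $\log\coth(x/2)=2\sum_{m\text{ odd}}e^{-mx}/m$. The exponential Tauberian theorem of Hardy--Ramanujan and Kohlbecker \cite[\S4.12]{BGT} states that, for nondecreasing $V$, this asymptotic formula implies
\begin{equation}\label{count}
\log V(K)\sim\min_{t>0}\big(tK+\omega_\eta t^{-1/\eta}\big)=(K/c_\eta)^{1/(1+\eta)}.
\end{equation}

\noindent\textbf{Step 2: the upper bound.}
For $k\ne0$ the variable $k\cdot\rho$ is uniform on $\T$. By the Borel--Cantelli lemma, almost every $\rho$ therefore satisfies $\Psi_\rho(K)\le K^2V(K)$ for all large integers $K$. Fix $0<\varepsilon<1$ and take $K=\lfloor c_\eta((1-\varepsilon)\log N)^{1+\eta}\rfloor$. By \eqref{count}, $\Psi_\rho(K)\le N^{1-\varepsilon/2}$ for large $N$. Now \eqref{stop}, together with \eqref{laskar} for $\beta=2$, gives
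\[
E_\sigma(w_{1,1}^N,\rho)\le C\exp(-cN^{\varepsilon/4})+e^{-\sigma K}.
\]
Letting $\varepsilon\to0$ gives the upper bound.

\smallskip\noindent\textbf{Step 3: the low modes are dense in the circle.}
Fix $\varepsilon>0$ and an integer $J\ge1$ with $2^J\varepsilon\ge2$. For $R=2^i$ put $K=c_\eta((1+2\varepsilon)\log R)^{1+\eta}$. Let $\Omega$ be the set of $k$ with
\[
k_0=\dots=k_{J-1}=0,\qquad k_J=1,\qquad\sum_{j>J}\langle j\rangle^\eta|k_j|\le K .
\]
For large $i$, \eqref{count} gives $\#\Omega\ge V(K)(2K+1)^{-J-1}\ge R^{1+\varepsilon}$. No two elements of $\Omega$ are parallel, so the variables $k\cdot\rho$, $k\in\Omega$, are pairwise independent. Define
\[
U_0=\{x\in\T:\|x-k\cdot\rho\|>1/R\text{ for all }k\in\Omega\},
\]
and $U_{l+1}=U_l\cap(U_l+\rho_l)$ for $0\le l<J$. By Chebyshev's inequality, each $x$ lies in $U_0$ with probability at most $R/(2\#\Omega)$. Hence the mean of $|U_0|$ is at most $R^{-\varepsilon}$. The set $U_l$ does not depend on $\rho_l$, so the mean of $|U_{l+1}|$ over $\rho_l$ is $|U_l|^2$. By Markov's inequality, outside a set of $\rho$ of measure at most $(J+1)i^{-2}$,
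\[
|U_0|\le i^2R^{-\varepsilon},\qquad|U_{l+1}|\le i^2|U_l|^2\quad(0\le l<J).
\]
Thus, for almost every $\rho$ and all large $i$, we have $|U_J|\le(i^4R^{-\varepsilon})^{2^J}<1/R$. Every point of $\T$ is then within $1/R$ of the complement of $U_J$. It is therefore within $2/R$ of some $k\cdot\rho$, where $k$ arises from an element of $\Omega$ by changing some of $k_0,\dots,k_{J-1}$ to $1$. Here $k\ne0$ and $|k|_\eta\le K+C$.

\smallskip\noindent\textbf{Step 4: the lower bound.}
Given a large $N$, choose $R=2^i\in[32N,64N)$. Let $a$ be any weight vector of length $N$, and put $M=\max|\hat a|\ge1$. Bernstein's inequality gives $|\hat a'|\le2\pi NM$. Apply Step 3 to a point where $|\hat a|=M$. The resulting $k$ has $|\hat a(k\cdot\rho)|\ge(1-\pi/8)M\ge1/2$. Hence $E_\sigma(a,\rho)\ge\frac12e^{-\sigma(K+C)}$. Letting $\varepsilon\to0$ along a sequence completes the proof.\qed

\subsection{Proof of Theorem \ref{positive}}
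Put $\delta=1/\Psi_\rho(K)\le1/2$ and $L=\lceil2/\delta\rceil$.

\smallskip\noindent\textbf{Step 1: separated frequencies.}
Let $\Gamma=-\Gamma\subset\T\setminus\{0\}$, and suppose that the points of $\Gamma\cup\{0\}$ are at mutual distance at least $\delta$. We construct a nonnegative weight vector of length $2L-1$ whose symbol vanishes on $\Gamma$.

Let $v$ be the Fej\'er weights, with symbol $(L^{-1}\sum_{0\le n<L}\e(nx))^2$. Then $|\hat v(x)|\le(\delta/(4\|x\|))^2$. So for each $\mu\in\Gamma\cup\{0\}$,
\begin{equation}\label{dominant}
\sum_{\lambda\in\Gamma\setminus\{\mu\}}|\hat v(\lambda-\mu)|\le2\sum_{l\ge1}\frac1{16l^2}<\frac14 .
\end{equation}
Consider $u_n=v_n(1+\sum_{\mu\in\Gamma}c_\mu\e(-n\mu))$. The conditions $\hat u(\lambda)=0$ read
\[
c_\lambda+\sum_{\mu\in\Gamma\setminus\{\lambda\}}\hat v(\lambda-\mu)c_\mu=-\hat v(\lambda),\qquad\lambda\in\Gamma .
\]
By \eqref{dominant}, the Neumann series in $\ell^1(\Gamma)$ gives a solution with $\sum|c_\mu|\le1/3$. Hence $\operatorname{Re}u_n\ge\frac23v_n>0$. The symbol of $\operatorname{Re}u$ is $\frac12(\hat u(x)+\overline{\hat u(-x)})$, which vanishes on $\Gamma$. Dividing $\operatorname{Re}u$ by its sum gives the required vector.

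\smallskip\noindent\textbf{Step 2: proof of (i).}
Let $\Lambda=\{k\cdot\rho:0<|k|\le K\}$. It is symmetric, and its distance from $0$ is $\delta$. If $k\ne l$ and $\|k\cdot\rho-l\cdot\rho\|<\delta$, then $|k-l|>K$. At most $3^d$ disjoint $\ell^1$-balls of radius $K/2$ fit into one of radius $3K/2$. So a subset of $\Lambda$ of diameter less than $\delta$ has at most $3^d$ points.

In particular, at most $3^d$ points $\lambda\in\Lambda$ satisfy $\|\lambda-1/2\|<\delta/2$. For each of them, the weight vector proportional to $(1,-2\cos2\pi\lambda,1)$ is nonnegative, and its symbol vanishes at $\lambda$.

The other points of $\Lambda$ have the form $\pm\lambda$ with $\delta\le\lambda\le(1-\delta)/2$. List these $\lambda$ in increasing order, and divide them into $3^d$ classes by the residue of the index modulo $3^d$. Each class is $\delta$-separated, so Step 1 applies to its union with its negative.

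Let $b$ be the convolution of all these weight vectors. It is nonnegative, its symbol vanishes on $\Lambda$, and its length is at most $1+2\cdot3^dL\le6\cdot3^d/\delta$. Padding with zeros proves (i).

\smallskip\noindent\textbf{Step 3: proof of (ii) and (iii).}
For (ii), take $b$ from (i) with length $\lceil N/2\rceil$. For $y_n=f(\theta+n\rho)$ and every $j$, we have $|b[y]_j-\hat f_0|\le\sum_{|k|>K}|\hat f_k|$. Now apply Lemma \ref{oracle} with $B=1$.

For (iii), choose $0<|k|\le K$ with $\|k\cdot\rho\|=\delta$. Since $N\delta\le1/3$,
\[
|\hat a(k\cdot\rho)|\ge\sum_na_n\cos\big(2\pi(n-\tfrac{N-1}2)\delta\big)\ge\cos\frac\pi3=\frac12 .
\]
This completes the proof.\qed

\subsection{Proof of Corollary \ref{law3}}
Theorem \ref{positive}(ii) gives $E_\sigma(\SB^1_N,\rho)\le3e^{-\sigma K}$ for $N\ge12\cdot3^d\Psi_\rho(K)$. For Diophantine $\rho$, take $K=cN^{1/\tau}$. If $\Sigma_{d,1}(\varphi)<\infty$, then by \eqref{dyadic} and Lemma \ref{targets} almost every $\rho$ satisfies $12\cdot3^d\Psi_\rho(2^j)\le N_j$ for large $j$, and we take $K=2^j$.

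If the series diverges, then for almost every $\rho$ and every $r$, there are infinitely many $j$ with $\Psi_\rho(2^j)\ge3N_{j+r}$. Take $N=N_{j+r}$, and take $k$ from Theorem \ref{positive}(iii) with $K=2^j$. For $f=e^{-\sigma|k|}\e(k\cdot\theta)$, whose mean is zero, every convex combination of the data has modulus at least $\frac12\exp(-\sigma2^{-r}\varphi(N))$. As $r$ is arbitrary, the rate $\varphi$ is missed.\qed

\subsection{Proof of Theorem \ref{main}}
The points $\e(k\cdot\rho)$, $|k|\le K$, are typically so evenly spread that their Lagrange polynomials have size $e^{o(K)}$. Both the upper and the lower bounds follow from this. For integers $K\ge0$ put
\[
D_K(\theta)=\sum_{|k|\le K}\e(k\cdot\theta),\qquad Z_K(\rho)=\{\e(k\cdot\rho):|k|\le K\}.
\]
The number of modes is
\begin{equation}\label{volume}
V(K):=D_K(0)=\frac{(2K)^d}{d!}+O(K^{d-1})=(K/\kappa_d)^d+O(K^{d-1}).
\end{equation}

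\noindent\textbf{Step 1: power sums.}
For $|z|<1$,
\[
\sum_{K\ge0}D_K(\theta)z^K=\frac1{1-z}\prod_{j=1}^d\frac{1-z^2}{(1-z\e(\theta_j))(1-z\e(-\theta_j))} .
\]
For almost every $\theta$, this rational function vanishes at infinity, is regular at $z=1$, and has only the simple poles $\e(\pm\theta_j)$. The $j$th factor of the product equals $(1-z\e(\theta_j))^{-1}+(1-z\e(-\theta_j))^{-1}-1$. Partial fractions and $|1-\e(x)|\ge4\|x\|$ therefore give, for all $K$,
\[
|D_K(\theta)|\le\Phi(\theta):=\sum_{j=1}^d\frac1{\|\theta_j\|}\prod_{l\ne j}\Big(\frac1{\|\theta_l-\theta_j\|}+\frac1{\|\theta_l+\theta_j\|}\Big).
\]
The function $\Phi$ is a finite sum of terms $\prod_l\|u_l\|^{-1}$, where $\theta\mapsto u$ is an automorphism of $\T^d$. Hence $\int\Phi^s\le C(1-s)^{-d}$ for $1/2\le s<1$.

Let $R=2^i$ be large, $D_R^*=\max_{K\le R}|D_K|$ and $s=1-1/\log R$. From $D_R^*\le V(R)^{1-s}\Phi^s$ we obtain $\int D_R^*\le C\log^dR$. Put
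\[
r=1-R^{-3d-2},\qquad L_R(\rho)=\sum_{h\ge1}\frac{r^h}hD_R^*(h\rho).
\]
The map $\rho\mapsto h\rho$ preserves measure, so $\int L_R\le C\log^{d+1}R$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\rho$ satisfies
\begin{equation}\label{powersum}
L_R(\rho)\le\log^{d+3}R\qquad\text{for all large }R=2^i .
\end{equation}

\noindent\textbf{Step 2: Lagrange polynomials.}
Call a pair $(\rho,\rho')$ good if both vectors satisfy \eqref{powersum} and $(\rho,\rho')\in\T^{2d}$ is Diophantine with exponent $2d+1$. Almost every pair is good, so almost every $\rho$ belongs to a good pair.

Fix a good pair and a large $K$, and take $R=2^i\in[K,2K)$. Let $Z$ be either $Z_K(\rho)$ or $Z_K(\rho)\cup Z_K(\rho')$. These sets have $V(K)$ and $2V(K)-1$ points respectively. Their points are at mutual distance at least $cR^{-2d-1}\ge(1-r)\#Z$. Their $h$th power sums are $D_K(h\rho)$ and $D_K(h\rho)+D_K(h\rho')-1$. So Lemma \ref{product} applies. With $Q_\zeta(z)=\prod_{u\in Z\setminus\{\zeta\}}(z-u)$ and $H=C\log^{d+3}K$, it gives
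\begin{equation}\label{lagrange}
e^{-H}\le|Q_\zeta(\zeta)|\le\max_{|z|=1}|Q_\zeta(z)|\le e^H,\qquad\zeta\in Z .
\end{equation}
Comparing the coefficients of $z^{\#Z-1}$ in the Lagrange interpolation formula for $z^n$, we also get
\begin{equation}\label{divided}
\sum_{\zeta\in Z}\frac{\zeta^n}{Q_\zeta(\zeta)}=0,\qquad0\le n\le\#Z-2 .
\end{equation}

\noindent\textbf{Step 3: the upper bounds.}
Let $K$ be the largest integer with $V(K)\le N$, and let $Z=Z_K(\rho)$. By \eqref{volume}, $K=\kappa_dN^{1/d}+O(1)$. The polynomial $Q_1(z)/Q_1(1)$ has degree less than $N$. Its coefficients are real because $Z$ is closed under conjugation, so they form a weight vector $b$ of length $N$. (For $d=1$ this is the tuned filter of \cite{RB}.) Its symbol vanishes at $k\cdot\rho$ for $0<|k|\le K$, and is bounded by $e^{2H}$. Thus
\[
E_\sigma(b,\rho)\le e^{2H-\sigma K},\qquad\sum|b_n|\le Ne^{2H}.
\]
This is the upper bound in (iii).

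Now make the same construction with $\lceil N/2\rceil$ in place of $N$. Then $\sum|b_n|\le B_N$ for large $N$, and Lemma \ref{oracle} gives $E_\sigma(\SB_N^{B_N},\rho)\le3B_NE_\sigma(b,\rho)$. Since $\log B_N=N^{o(1)}$, this proves (i).

\smallskip\noindent\textbf{Step 4: the lower bound when $\rho$ is known.}
Let $K$ be the least integer with $V(K)>N$, and let $Z=Z_K(\rho)$. Write $q(\zeta)=1/Q_\zeta(\zeta)$ and
\begin{equation}\label{fool}
f(\theta)=\sum_{|k|\le K}q(\e(k\cdot\rho))\,\e(k\cdot\theta).
\end{equation}
By \eqref{divided}, $f(n\rho)=0$ for $0\le n<N$. By \eqref{lagrange},
\[
|\hat f_0|\ge e^{-H},\qquad\|f\|_\sigma\le W:=V(K)e^{H+\sigma K}.
\]
At $\theta=0$, any method returns the same value for $f/W$ and $-f/W$. Its error is therefore at least $e^{-H}/W$. Since $K=\kappa_dN^{1/d}+O(1)$, this completes (iii).

\smallskip\noindent\textbf{Step 5: the lower bound when $\rho$ is unknown.}
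Let $K$ be the least integer with $2V(K)-1>N$, so that $K=\kappa_d(N/2)^{1/d}+O(1)$. Let $Z=Z_K(\rho)\cup Z_K(\rho')$. Define $q$, $f$ and $W$ as in Step 4 for this set $Z$, and put
\[
g(\theta)=-\sum_{0<|k|\le K}q(\e(k\cdot\rho'))\,\e(k\cdot\theta).
\]
By \eqref{divided}, $f(n\rho)=g(n\rho')$ for $0\le n<N$. Both functions have norm at most $W$, and their means differ by at least $e^{-H}$. Hence, for all large $N$,
\[
\max\{E_\sigma(\A_N,\rho),E_\sigma(\A_N,\rho')\}\ge\frac{e^{-H}}{2W}=\exp\big(-\sigma\kappa_d(N/2)^{1/d}+O(\log^{d+3}N)\big).
\]
Let $G$ be the set of $\rho$ for which the inequality in (ii) fails. We have shown that $G\times G$ contains no good pair. If $G$ were not null, then by Fubini's theorem it would contain a $\rho$ that forms a good pair with almost every $\rho'$, and hence with some $\rho'\in G$. So $G$ is null.\qed

\subsection{Proof of Theorem \ref{exception}}
\noindent\textbf{Step 1: the vector.}
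Fix an integer $A\ge6$ with $5/(A-1)<\varepsilon$. Put $q_1=2$, $q_{j+1}=q_j^{A+4}$, and
\[
\rho_1=\sum_jq_j^{-A},\qquad\rho_2=\sum_jq_j^{-A-4}.
\]
For $q=q_j$ and $j\to\infty$, the fractional parts $h_1$ of $q\rho_1$ and $h_2$ of $q\rho_2$ satisfy $h_1\sim q^{1-A}$ and $h_2\sim q^{-3-A}$. Given $k\in\Z^2$ with $|k|$ large, let $q$ be the first $q_j\ge|k|$. Then $h_2\le|k_1h_1+k_2h_2|\le1/2$, and so
\[
\|k_1\rho_1+k_2\rho_2\|\ge h_2/q\ge c|k|^{-(A+4)^2}.
\]
Applied to multiples, this also excludes resonances with small $k$. Thus $(\rho_1,\rho_2)$ is Diophantine. By the Borel--Cantelli lemma, almost every choice of the remaining coordinates gives a Diophantine $\rho\in\T^d$.

\smallskip\noindent\textbf{Step 2: the error.}
Let $q=q_j$ be large, $N=\lfloor1/h_1\rfloor$, and let $a$ be a weight vector of length $N$. Let $x_0\in[-1/2,1/2]$ maximize the periodic function
\[
F(x)=|\hat a(x)|\exp(-\sigma q\|x\|/h_1).
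\]
Then $F(x_0)\ge F(0)=1$. With $s=1-1/A$, we have for real $t$
\[
\log\Big|\frac{\hat a(x_0+t/N)}{\hat a(x_0)}\Big|\le2\sigma q\min\{|t|,N\}\le2\sigma q^2|t|^s\le|q^3t|^s .
\]
Since $Nh_2\sim q^{-4}$, Lemma \ref{bernstein} gives $|\hat a(x)|\ge|\hat a(x_0)|/2$ for $|x-x_0|\le h_2$. Put
\[
l_1=\lfloor x_0/h_1\rfloor,\qquad l_2=\lfloor(x_0-l_1h_1)/h_2\rfloor+1,\qquad k=(ql_1,ql_2,0,\dots,0).
\]
Then $k\ne0$, $\|k\cdot\rho-x_0\|\le h_2$ and $|k|\le q\|x_0\|/h_1+3q^5$. Hence $E_\sigma(a,\rho)\ge\frac12F(x_0)e^{-3\sigma q^5}$. As $N\sim q^{A-1}$, this exceeds $\exp(-N^\varepsilon)$ for large $j$.\qed

\section{Appendix}\label{sec5}
The first lemma is a deterministic version of the commutation argument behind the oracle inequalities of \cite{JN}. We use the notation of Definition \ref{self}.

\begin{lemma}\label{oracle}
Let $b$ be a weight vector of length $M$ with $\sum|b_n|\le B$, and let $I\in\CC$. If $|b[y]_j-I|\le\varepsilon$ for $0\le j<M$, then $|\SB_N^B(y)-I|\le3B\varepsilon$.
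\end{lemma}
\begin{proof}
Let $a$ be the chosen minimizer. Since $b$ is a competitor, $|a[y]_j-a[y]_0|\le2\varepsilon$ for all $j$. In the identity $\sum_jb_j\,a[y]_j=\sum_na_n\,b[y]_n$, the left side is thus within $2B\varepsilon$ of $a[y]_0$. The right side is within $B\varepsilon$ of $I$.
\end{proof}

\begin{lemma}\label{bernstein}
Let $0<s<1$ and $\lambda\ge1$. Let $G(z)=\int\e(zt)\,d\nu(t)$, where $\nu$ is a finite complex measure on $[0,1]$. Suppose that $G(0)=1$ and $|G(t)|\le\exp(|\lambda t|^s)$ on $\R$. Then $|G(t)|\ge1/2$ for $|t|\le c/\lambda$, where $c>0$ depends only on $s$.
\end{lemma}
\begin{proof}
The functions $G(z)$ and $\e(-z)G(z)$ are bounded in the upper and lower half-planes respectively. The Poisson inequality gives, for $z=x+iy$,
\[
\log|G(z)|\le2\pi|y|+\frac1\pi\int_\R\frac{|\lambda(x+yv)|^s}{1+v^2}\,dv\le2\pi|z|+C_s|\lambda z|^s .
\]
So $G$ is bounded on $|z|\le1/\lambda$ by a constant depending only on $s$. Cauchy's estimate for $G'$ finishes the proof.
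\end{proof}

\begin{lemma}\label{remez}
Let $m\ge1$, and let $I$ be a compact interval with $0<|I|\le m/(16e\lambda)$. Let $g\in C^m(I)$ satisfy $|g^{(m)}|\le M\lambda^m$. If $S\subset I$ is measurable and $|S|\ge|I|/2$, then
\[
\sup_I|g|\le8^m\sup_S|g|+2^{-m}M .
\]
\end{lemma}
\begin{proof}
A Taylor polynomial $P$ of degree at most $m-1$ satisfies $|g-P|\le M(\lambda|I|)^m/m!\le16^{-m}M$ on $I$. The Remez inequality \cite[\S5.1]{BE} states that $\sup_I|P|\le(4|I|/|S|)^{m-1}\sup_S|P|$; for complex $P$ one applies it to $\operatorname{Re}(e^{i\alpha}P)$. Hence
\[
\sup_I|g|\le8^{m-1}\sup_S|g|+(8^{m-1}+1)16^{-m}M,
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{product}
Let $1/2\le r<1$. Let $Z$ consist of $M\ge2$ points of the unit circle at mutual distance at least $M(1-r)$, and suppose that $\sum_{h\ge1}h^{-1}r^h|\sum_{u\in Z}u^h|\le L$. Then, for $\zeta\in Z$, the polynomial $Q_\zeta(z)=\prod_{u\in Z\setminus\{\zeta\}}(z-u)$ satisfies
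\[
|Q_\zeta(\zeta)|\ge e^{-L-1},\qquad\max_{|z|=1}|Q_\zeta(z)|\le\frac{e^{L+2}}{1-r}.
\]
\end{lemma}
\begin{proof}
Let $Q(z)=\prod_{u\in Z}(z-u)$ and $|z|=1$. Expanding each $\log|1-rz\bar u|$ in a power series gives $|\log|Q(rz)||\le L$. From $|rz-u|^2=(1-r)^2+r|z-u|^2$ we obtain
\[
|Q_\zeta(z)|\le r^{-M/2}|Q(rz)|/(1-r).
\]
Here $r^{-M/2}\le e^{M(1-r)}\le e^2$, because two points of the circle are at distance at most $2$. This proves the upper bound. For $u\ne\zeta$, the separation gives $|r\zeta-u|\le(1+1/M)|\zeta-u|$. Hence $e^{-L}\le|Q(r\zeta)|\le e|Q_\zeta(\zeta)|$.
\end{proof}

The last lemma is a version of the Khintchine--Groshev theorem with moving targets. Its proof follows the standard second-moment and ubiquity arguments. We use the divergence Borel--Cantelli lemma in the following form \cite[Chapter 2]{Har}: if $\sum|F_j|=\infty$ in a probability space, then
\begin{equation}\label{BC}
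|\limsup F_j|\ge\limsup_{n\to\infty}\frac{(\sum_{j\le n}|F_j|)^2}{\sum_{i,j\le n}|F_i\cap F_j|}.
\end{equation}

\begin{lemma}\label{targets}
\begin{itemize}
\item[(i)] Let $I_j\subset\T$ be arcs with $|I_j|\le2^{-jd}$ and $\sum2^{jd}|I_j|=\infty$. Let $S_j\subset I_j$ be measurable with $|S_j|\ge|I_j|/2$. For almost every $\rho\in\T^d$ there are infinitely many $j$ such that $k\cdot\rho\in S_j$ for some $0<|k|\le2^j$.
\item[(ii)] Let $Y_j>0$. If $\sum2^{jd}/Y_j<\infty$, then almost every $\rho$ satisfies $\Psi_\rho(2^j)\le Y_j$ for all large $j$. Otherwise almost every $\rho$ satisfies $\Psi_\rho(2^j)\ge Y_j$ for infinitely many $j$.
\end{itemize}
\end{lemma}
\begin{proof}
The set where $\Psi_\rho(2^j)>Y_j$ has measure $O(2^{jd}/Y_j)$, which gives the first half of (ii). The second half is (i) with $S_j=I_j=[0,\min\{2^{-jd},1/Y_j\}]$. It remains to prove (i).

\smallskip\noindent\textbf{Case $d\ge2$.}
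For large $j$ there are at least $c2^{jd}$ primitive vectors $k$ with $k_1>0$ and $2^{j-1}<|k|\le2^j$. Attach to each the event $k\cdot\rho\in S_j$, which has measure $|S_j|$. Two different such vectors $k,l$, at the same or at different levels, are not parallel. So $\rho\mapsto(k\cdot\rho,l\cdot\rho)$ is a surjective homomorphism onto $\T^2$, and the events are pairwise independent. Their measures have infinite sum, and \eqref{BC} gives the claim.

\smallskip\noindent\textbf{Case $d=1$.}
Write $I_j=x_j+[0,\delta_j]$ and $\varepsilon_j=2^j\delta_j\le1$. For large $j$ put $Q=2^{j-6}$. For each reduced fraction $p/q\in\T$ with $Q/2<q\le Q$, choose an integer $k\in(32Q,33Q]$ with $\|kp/q-x_j\|\le1/q$. This is possible because $kp$ runs through all residues modulo $q$. There is then a point $y$ with $ky=x_j$ in $\T$ and $\|y-p/q\|\le1/(qk)$.

Call $J=y+[0,\delta_j/k]$ an arc of level $j$. It lies within $1/(8Q^2)$ of $p/q$, its length is $\asymp\varepsilon_j4^{-j}$, and $k\rho\in S_j$ holds on at least half of it. The fractions are $Q^{-2}$-separated, so the arcs of level $j$ are $Q^{-2}/2$-separated. Let $F_j$ be the union of the sets $\{\rho\in J:k\rho\in S_j\}$ over these arcs.

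Fix an arc $W\subset\T$. Farey fractions are equidistributed. So for large $j$, the numbers of arcs of level $j$ that lie in $W$ and that meet $W$ are both $\asymp4^j|W|$, with absolute constants. Thus $|F_j\cap W|\asymp\varepsilon_j|W|$. For $i<j$, an arc of level $i$ meets at most $C(\varepsilon_i4^{j-i}+1)$ arcs of level $j$. Hence, for large $i$,
\[
|F_i\cap F_j\cap W|\le C|W|(\varepsilon_i\varepsilon_j+4^{i-j}\varepsilon_j).
\]
Since $\sum\varepsilon_j=\infty$, \eqref{BC} gives $|W\cap\limsup F_j|\ge c|W|$ with an absolute $c>0$. As $W$ is arbitrary, the Lebesgue density theorem shows that $\limsup F_j$ has full measure.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, Regular variation. Cambridge University Press, 1987.

\bibitem{BE} P. Borwein, T. Erd\'elyi, Polynomials and polynomial inequalities. Springer, 1995.

\bibitem{CGM} L. Colzani, B. Gariboldi, A. Monguzzi, Summability and speed of convergence in an ergodic theorem. J. Math. Anal. Appl. 536 (2024), 128190.

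\bibitem{DY} S. Das, J. A. Yorke, Super convergence of ergodic averages for quasiperiodic orbits. Nonlinearity 31 (2018), 491--501.

\bibitem{DLPW} J. Dick, G. Larcher, F. Pillichshammer, H. Wo\'zniakowski, Exponential convergence and tractability of multivariate integration for Korobov spaces. Math. Comp. 80 (2011), 905--930.

\bibitem{Har} G. Harman, Metric number theory. Oxford University Press, 1998.

\bibitem{Ing} A. E. Ingham, A note on Fourier transforms. J. London Math. Soc. 9 (1934), 29--32.

\bibitem{JN} A. Juditsky, A. Nemirovski, Nonparametric denoising of signals with unknown local structure, I: Oracle inequalities. arXiv:0809.0814.

\bibitem{Koo} P. Koosis, The logarithmic integral I. Cambridge University Press, 1988.

\bibitem{Kre} U. Krengel, On the speed of convergence in the ergodic theorem. Monatsh. Math. 86 (1978/79), 3--6.

\bibitem{Las} J. Laskar, Introduction to frequency map analysis. In: Hamiltonian systems with three or more degrees of freedom, Kluwer, 1999, 134--150.

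\bibitem{RB} M. Ruth, D. Bindel, Finding Birkhoff averages via adaptive filtering. arXiv:2403.19003.

\bibitem{TL1} Z. Tong, Y. Li, Exponential convergence of weighted Birkhoff average. arXiv:2205.09496.

\bibitem{TL2} Z. Tong, Y. Li, Weighted multiple ergodic averages via analytic observables over $\T^\infty$: Is exponential pointwise convergence universal? arXiv:2405.02866.

\bibitem{TL3} Z. Tong, Y. Li, Quantitative uniform exponential acceleration of averages along decaying waves. arXiv:2408.09398.

\bibitem{TL4} Z. Tong, Y. Li, Weighted Birkhoff averages: Deterministic and probabilistic perspectives. arXiv:2505.03210.

\bibitem{TL5} Z. Tong, Y. Li, Optimal rates of uniform convergence for weighted Birkhoff averages via almost all rotations. arXiv:2607.06907.
\end{thebibliography}
\end{document}
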